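\documentclass{amsproc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\spec}{sp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Km}{\mathcal{K}_{m}(H)}
\newcommand{\Cm}{\mathcal{C}_{m}(H)}
\begin{document}
\title[Lifting Subalgebras]{Lifting Subalgebras and Subnormal and Hyponormal Elements from Nonseparable Calkin Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\leq\dim H$ be an uncountable cardinal and let $\mathcal{K}_{m}$ be the closure of the operators on $H$ of rank less than $m$. We show that a separable unital C*-subalgebra of $B(H)/\mathcal{K}_{m}$ lifts by a $\ast$-homomorphism exactly when it has local completely positive lifts. All separable nuclear subalgebras therefore lift, although some singly generated subalgebras do not when $m$ is countably cofinal. Any family of at most $\cf(m)$ commuting normal elements lifts to commuting normal operators, and this bound is sharp for every $m$. Subnormal and hyponormal elements always lift to operators of the same kind.
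\end{abstract}
\maketitle

Throughout, $H$ is a Hilbert space and $m$ is a cardinal with $\aleph_{0}<m\leq\dim H$. The rank of an operator is the dimension of the closure of its range. We write $\Km$ for the norm closure of the ideal of operators of rank less than $m$, and $\pi_{m}$ for the quotient map of $B(H)$ onto $\Cm=B(H)/\Km$. The cofinality of $m$ is denoted by $\cf(m)$, and $m$ is \emph{countably cofinal} if $\cf(m)=\aleph_{0}$. Apart from ideals, all C*-algebras, subalgebras and $\ast$-homomorphisms are unital, and ucp stands for unital completely positive. A C*-subalgebra $\A$ of $\Cm$ \emph{lifts} if there is a $\ast$-homomorphism $\rho:\A\rightarrow B(H)$ with $\pi_{m}\circ\rho=\mathrm{id}_{\A}$.

D. Hadwin \cite[Thm. 4.11]{H} proved that every separable subalgebra lifts when $\cf(m)>\aleph_{0}$. For such $m$, normal, subnormal and hyponormal elements consequently lift to operators of the same kind. For countably cofinal $m$, Y. Zhang, D. Hadwin and Y. Chen \cite{ZHC} showed that a single normal element has a normal lift. Their proof rests on an inequality of I. Kachkovskiy and Y. Safarov \cite{KS} that concerns one almost normal operator. We know of no stronger lifting theorem for these cardinals.

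Here we determine which separable subalgebras lift. The only obstruction is the absence of local ucp lifts (Theorem \ref{main}). In particular, every separable subalgebra with Kirchberg's local lifting property (LLP) lifts, and this includes all the nuclear ones. We then show that the one normal element of \cite{ZHC} can be replaced by $\cf(m)$ commuting normal elements, and by no larger number (Theorem \ref{commuting}). We also lift all subnormal and hyponormal elements (Theorem \ref{classes}). Finally, we characterize the separable algebras all of whose copies lift (Theorem \ref{copies}). It follows that the conclusion of Hadwin's theorem fails for every countably cofinal $m$, even for an algebra generated by a subnormal element (Corollary \ref{counter}).

The closest related results concern separable Hilbert spaces. H. Lin proved perturbation theorems, under spectral or fullness hypotheses, for almost commuting self-adjoint tuples \cite{L1} and for almost multiplicative maps on nuclear algebras \cite{L2}. These are counterparts of the commutative and nuclear cases of Theorem \ref{main}. Dilating a completely positive lift is an idea of W. Arveson \cite{A}. D. Enders and T. Shulman \cite{ES} use it to characterize the LLP by lifts of homomorphisms after a direct summand has been added, and F. Fournier-Facio and R. Willett \cite{FW} use it to approximate almost representations by corners of representations. In $\Cm$ the extra summand can be absorbed. The sharpness in Theorem \ref{commuting} comes from Luzin's construction of almost disjoint families, which was applied to the usual Calkin algebra in \cite{FaW} and \cite{BK}, following \cite{AD}.

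We do not use \cite{KS} or \cite{ZHC}. Our main tool is Hadwin's nonseparable form of Voiculescu's theorem \cite[Thm. 3.14]{H}. For representations $\sigma,\tau$ of a C*-algebra $\B$, it says that
\begin{equation}
\sigma\sim_{a}\tau\quad\Longleftrightarrow\quad\rank\sigma(b)=\rank\tau(b)\text{ for all }b\in\B, \tag{\#}
\end{equation}
where $\sigma\sim_{a}\tau$ means that $\tau$ is a point-norm limit of unitary conjugates of $\sigma$. We also use the Stinespring dilation and Arveson extension theorems (see \cite{BO}). Recall that $\A$ has the \emph{LLP} if each ucp map from $\A$ into a quotient C*-algebra has a ucp lift on every finite-dimensional operator system in $\A$. By \cite{K}, this holds exactly when the minimal and maximal C*-norms agree on $\A\odot B(\ell^{2})$. If $\A$ is separable and nuclear, there is even a ucp lift on all of $\A$ \cite{CE}.

Since $\dim(\ker F)^{\perp}=\rank F$, an operator $F$ of rank $k$ kills a unit vector in each closed subspace of dimension greater than $k$. It also vanishes on all but at most $\aleph_{0}k$ members of any orthogonal family of subspaces. We write $X^{(k)}$ for the direct sum of $k$ copies of $X$, and $X^{(\infty)}$ when $k=\aleph_{0}$. For finite tuples $X=(X_{i})$ and $Y=(Y_{i})$ of operators on spaces of equal dimension, put
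\[
d(X,Y)=\inf_{U\text{ unitary}}\max_{i}\Vert U^{\ast}X_{i}U-Y_{i}\Vert .
\]
Our first lemma is an approximate Eilenberg swindle.

\begin{lemma}
\label{swindle}Suppose $\eta\geq0$.
\begin{enumerate}
\item If $d(X,Y\oplus Z)\leq\eta$, then $d(X^{(\infty)},X^{(\infty)}\oplus Y^{(\infty)})\leq2\eta$.

\item Let $T$ be an operator and $N$ a normal operator on a separable space. If for each $\lambda\in\spec(N)$ there is a unit vector $\xi$ with $\Vert(T-\lambda)\xi\Vert\leq\eta$ and $\Vert(T-\lambda)^{\ast}\xi\Vert\leq\eta$, then $d(T^{(\infty)},(T\oplus N)^{(\infty)})\leq4\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tuple $W=(Y\oplus Z)^{(\infty)}$ is unitarily equivalent to $W\oplus Y^{(\infty)}$, and $d(X^{(\infty)},W)\leq\eta$. This gives (1).

In (2) we may assume, by norm approximation, that $\spec(N)=\{\lambda_{1},\ldots,\lambda_{k}\}$. If $P_{j}$ projects onto the span of the vector given for $\lambda_{j}$, then
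\[
\Vert(T-\lambda_{j})-P_{j}^{\perp}(T-\lambda_{j})P_{j}^{\perp}\Vert\leq2\eta .
\]
So $X=T^{(k)}$ is within $2\eta$ of an operator having $Y=\mathrm{diag}(\lambda_{1},\ldots,\lambda_{k})$ as a direct summand. Since $X^{(\infty)}\cong T^{(\infty)}$ and $Y^{(\infty)}\cong N^{(\infty)}$, part (1) applies.
\end{proof}

When $m$ is countably cofinal, we fix infinite cardinals $m_{0}<m_{1}<\cdots$ with supremum $m$.

\begin{lemma}
\label{layers}Suppose $m$ is countably cofinal, $\B\subset B(H)$ is a separable C*-algebra, and $\J=\B\cap\Km$. There is a decomposition $H=H_{\infty}\oplus\sum_{n\geq0}^{\oplus}H_{n}$ into reducing subspaces, with $\dim H_{n}=m_{n}$ and $H_{\infty}$ possibly zero, whose subrepresentations $\sigma_{\infty},\sigma_{0},\sigma_{1},\ldots$ have the following properties.
\begin{enumerate}
\item If $b\in\J$, then $\sigma_{\infty}(b)=0$ and $\Vert\sigma_{n}(b)\Vert\rightarrow0$.

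\item If $1\leq n<\infty$ and $\tau$ is a representation of $\pi_{m}(\B)$ on a space of dimension at most $m_{n}$, then
\[
\sigma_{n}\sim_{a}\sigma_{n}^{(\infty)}\sim_{a}\sigma_{n}^{(\infty)}\oplus(\tau\circ\pi_{m}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=\sum_{j\in I}^{\oplus}G_{j}$ with each $G_{j}$ nonzero, separable and reducing for $\B$. For $b\in\B$ and $r>0$ let $I(b,r)=\{j:\Vert b|G_{j}\Vert>r\}$. Then
\[
b\in\J\quad\Longleftrightarrow\quad\Card I(b,r)<m\text{ for every }r>0.
\]
Indeed, cutting $b$ down to the blocks in $I(b,r)$ changes it by at most $r$. On the other hand, if $\Card I(b,r)\geq m$, then $b$ is bounded below by $r$ on a subspace of dimension $m$, so its distance to $\Km$ is at least $r$.

Let $\mathcal{X}$ be the countable family of sets $I(c,s)$, where $c$ runs through a countable dense subset of $\B$ and $s>0$ is rational. For all $b$ and $r$ there is an $X\in\mathcal{X}$ with
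\begin{equation}
I(b,r)\subset X\subset I(b,r/4), \label{sandwich}
\end{equation}
as we see by taking $\Vert b-c\Vert<r/4$ and $r/2<s<3r/4$. In particular $I\in\mathcal{X}$.

We define disjoint sets $I_{n}\subset I$ of cardinality $m_{n}$ by recursion. For $X\in\mathcal{X}$, let $X_{n}$ be all of $X\setminus\bigcup_{k<n}I_{k}$ if $\Card X\leq m_{n}$, and a subset of it of cardinality $m_{n}$ otherwise. Put $I_{n}=\bigcup_{X\in\mathcal{X}}X_{n}$. Let $H_{n}=\sum_{j\in I_{n}}^{\oplus}G_{j}$, and let $H_{\infty}$ be the sum of the remaining blocks.

If $b\in\J$ and $r>0$, the set $X$ in (\ref{sandwich}) has cardinality at most $m_{n}$ for some $n$. Hence $I(b,r)\subset I_{0}\cup\cdots\cup I_{n}$, which proves (1).

Now let $n\geq1$. If $b\notin\J$, we can choose $r$ so that $\Card X\geq m$, and then $\rank\sigma_{n}(b)=m_{n}$. If $b\in\J$ and $\sigma_{n}(b)\neq0$, we can choose $r$ so that $X$ meets $I_{n}$. This forces $\Card X>m_{n-1}$, so $X_{n}$ is infinite and $\sigma_{n}(b)$ has infinite rank. As $\tau\circ\pi_{m}$ vanishes on $\J$, the three representations in (2) give each $b$ the same rank, and (\#) applies.
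\end{proof}

Observe that $0\oplus\sum_{n}^{\oplus}R_{n}\in\Km$ whenever $R_{n}\in B(H_{n})$ and $\Vert R_{n}\Vert\rightarrow0$.

\begin{lemma}
\label{dilate}In the setting of Lemma \ref{layers}, let $\A=\pi_{m}(\B)$. Suppose that, for every finite set $F\subset\B$,
\[
\lim_{n\rightarrow\infty}\inf_{\psi}\max_{b\in F}\Vert\psi(\pi_{m}(b))-\sigma_{n}(b)\Vert=0,
\]
where $\psi$ ranges over the ucp maps $\A\rightarrow B(H_{n})$. Then $\A$ lifts.
\end{lemma}

\begin{proof}
Let $b_{1},b_{2},\ldots$ be dense in the self-adjoint part of $\B$, and put $a_{i}=\pi_{m}(b_{i})$. Fix $k$, and choose ucp maps $\psi_{n}$ whose errors tend to $0$ on $F=\{b_{i},b_{i}^{2}:i\leq k\}$. The minimal Stinespring dilation $\tau_{n}$ of $\psi_{n}$ acts on a space of dimension $m_{n}$ containing $H_{n}$. If $P_{n}$ is the projection onto $H_{n}$, then
\[
\Vert P_{n}^{\perp}\tau_{n}(a_{i})P_{n}\Vert^{2}=\Vert\psi_{n}(a_{i}^{2})-\psi_{n}(a_{i})^{2}\Vert\rightarrow0\qquad(i\leq k).
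\]
Put $X_{n}=(\tau_{n}(a_{i}))_{i\leq k}$ and $Y_{n}=(\sigma_{n}(b_{i}))_{i\leq k}$, and let $Z_{n}$ be the compression of $X_{n}$ to the range of $P_{n}^{\perp}$. Then $d(X_{n},Y_{n}\oplus Z_{n})\rightarrow0$, so Lemma \ref{swindle}(1) gives
\[
d(X_{n}^{(\infty)},X_{n}^{(\infty)}\oplus Y_{n}^{(\infty)})\rightarrow0.
\]
By Lemma \ref{layers}(2), $d(Y_{n},X_{n}^{(\infty)}\oplus Y_{n}^{(\infty)})=0$ for $n\geq1$. Hence $d(Y_{n},X_{n}^{(\infty)})\rightarrow0$. Thus there are representations $\rho_{n,k}$ of $\A$ on $H_{n}$, unitarily equivalent to $\tau_{n}^{(\infty)}$, with
\[
\lim_{n\rightarrow\infty}\max_{i\leq k}\Vert\rho_{n,k}(a_{i})-\sigma_{n}(b_{i})\Vert=0.
\]

If $k(n)\rightarrow\infty$ slowly enough, then $\rho_{n}=\rho_{n,k(n)}$ satisfies $\Vert\rho_{n}(a_{i})-\sigma_{n}(b_{i})\Vert\rightarrow0$ for every $i$. By Lemma \ref{layers}(1), $\sigma_{\infty}=\rho_{\infty}\circ\pi_{m}$ for a representation $\rho_{\infty}$ of $\A$. For $\rho=\rho_{\infty}\oplus\sum_{n}^{\oplus}\rho_{n}$ we have $\rho(a_{i})-b_{i}\in\Km$ for all $i$, so $\pi_{m}\circ\rho=\mathrm{id}_{\A}$.
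\end{proof}

The next two lemmas are qualitative analogues, for hyponormal and subnormal operators, of the estimate for $T^{(\infty)}$ in \cite[Lemma 1]{ZHC}. In both proofs we add a normal summand by Lemma \ref{swindle} and join it to $T$ by a small shift. We write $[X,Y]=XY-YX$, so $T$ is hyponormal when $[T^{\ast},T]\geq0$.

\begin{lemma}
\label{hypo}For each $\delta>0$ there is an $\varepsilon>0$ such that, if $\Vert T\Vert\leq1$ and $[T^{\ast},T]\geq-\varepsilon$, then $T^{(\infty)}$ is within $\delta$ of a hyponormal operator.
\end{lemma}

\begin{proof}
By taking direct sums, it is enough to treat separable spaces. If the lemma fails, there are a $\delta>0$ and contractions $T_{n}$ on separable spaces $G_{n}$ such that $[T_{n}^{\ast},T_{n}]\geq-1/n$ and $T_{n}^{(\infty)}$ has distance greater than $3\delta$ from the hyponormal operators. Fix a free ultrafilter $\mathcal{U}$. The class $t$ of $(T_{n})$ in the norm ultraproduct $\prod_{\mathcal{U}}B(G_{n})$ is hyponormal. Let $\A=C^{\ast}(t)$. We identify its space of characters with a compact set $Z\subset\mathbb{C}$ by evaluating at $t$.

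Consider the self-adjoint elements
\begin{equation}
x=[t^{\ast},w]+[w^{\ast},t]+\sum_{j=1}^{k}\Big(v_{j}^{\ast}v_{j}-\frac{2}{\delta^{2}}(t-\lambda_{j})v_{j}^{\ast}v_{j}(t-\lambda_{j})^{\ast}\Big), \label{cone}
\end{equation}
where $k\geq0$, $w,v_{j}\in\A$ and $\lambda_{j}\in Z$. They form a convex cone, and we claim that it contains a positive invertible element.

If it does not, the Hahn--Banach theorem gives a state $\omega$ with $\omega(x)\leq0$ for all such $x$. Taking $k=0$ and multiplying $w$ by scalars, we get $\omega([t^{\ast},w])=0$ for all $w$, so $\omega$ is a trace. The positive element $[t^{\ast},t]$ then lies in the ideal $\{a:\omega(a^{\ast}a)=0\}$. Hence $\omega$ factors through a commutative quotient and is given by a probability measure $\mu$ on $Z$. Choose $\lambda$ in the support of $\mu$, and choose $v\in\A$ whose image $f\in C(Z)$ has $f(\lambda)=1$ and vanishes where $|z-\lambda|\geq\delta/2$. With $w=0$ and the single pair $(v,\lambda)$ we obtain
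\[
\omega(x)=\int_{Z}|f(z)|^{2}\big(1-2\delta^{-2}|z-\lambda|^{2}\big)\,d\mu(z)>0.
\]
This contradiction proves the claim.

Fix $x\geq3$ of the form (\ref{cone}), and represent $w$ and $v_{j}$ by bounded sequences $(W_{n})$ and $(V_{j,n})$. Let $X_{n}$ be given by (\ref{cone}) with $T_{n},W_{n},V_{j,n}$ in place of $t,w,v_{j}$. Then $X_{n}\geq2$ for $\mathcal{U}$-almost all $n$. Let $N=\lambda_{1}\oplus\cdots\oplus\lambda_{k}$ act on $G_{n}^{(k)}$, and let $V:G_{n}\rightarrow G_{n}^{(k)}$ be the column with entries $V_{j,n}$. For $0<s\leq1$ put $S=T_{n}+s^{2}W_{n}$ and
\[
R=\begin{pmatrix}
S & & & \\
sV & N & & \\
& \delta & N & \\
& & \ddots & \ddots
\end{pmatrix},
\]
where all further subdiagonal entries equal $\delta$. With $D=N^{\ast}V-VS^{\ast}$, matrix multiplication gives
\[
[R^{\ast},R]=\begin{pmatrix}
[S^{\ast},S]+s^{2}V^{\ast}V & sD^{\ast}\\
sD & \delta^{2}-s^{2}VV^{\ast}
\end{pmatrix}\oplus0.
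\]
Since $D^{\ast}D=\sum_{j}(S-\lambda_{j})V_{j,n}^{\ast}V_{j,n}(S-\lambda_{j})^{\ast}$, there is a constant $C$, independent of $n$ and $s$, such that
\begin{equation}
[S^{\ast},S]+s^{2}V^{\ast}V-2s^{2}\delta^{-2}D^{\ast}D\geq[T_{n}^{\ast},T_{n}]+s^{2}X_{n}-Cs^{4}. \label{schur}
\end{equation}

Fix $s$ so small that $Cs^{2}\leq1$, $s^{2}\Vert V\Vert^{2}\leq\delta^{2}/2$ and $s^{2}\Vert W_{n}\Vert\leq\delta$ for all $n$. For $\mathcal{U}$-almost all $n$ the right side of (\ref{schur}) is at least $s^{2}-1/n\geq0$. The lower right entry of the $2\times2$ matrix is at least $\delta^{2}/2$, so that matrix is positive and $R$ is hyponormal. Moreover, $\Vert R-T_{n}\oplus N^{(\infty)}\Vert\leq2\delta$.

Finally, $(t-\lambda_{j})^{\ast}(t-\lambda_{j})+(t-\lambda_{j})(t-\lambda_{j})^{\ast}$ is killed by a character, so it is not invertible. Thus Lemma \ref{swindle}(2) applies to $T_{n}$ and $N^{(\infty)}$ with $\eta=\delta/4$, for $\mathcal{U}$-almost all $n$. We conclude that $d(T_{n}^{(\infty)},R^{(\infty)})\leq3\delta$, contrary to the choice of $T_{n}$.
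\end{proof}

\begin{lemma}
\label{sub}For each $\delta>0$ there is an $\varepsilon>0$ with the following property. If $T\in B(G)$ and $N\in B(K)$ are contractions, $N$ is normal, and $\iota:G\rightarrow K$ is an isometry with $\Vert N\iota-\iota T\Vert\leq\varepsilon$, then $T^{(\infty)}$ is within $\delta$ of a subnormal operator.
\end{lemma}

\begin{proof}
Fix $0<r\leq1/8$ with $18r<\delta$. Partition the disk $\{|z|\leq2\}$ into Borel sets $\Delta_{1},\ldots,\Delta_{p}$, with $\Delta_{l}$ contained in a disk $\{|z-z_{l}|\leq r^{2}\}$. Put $\varepsilon=r^{4}/(6p)$, so that $\varepsilon\leq r/4$. By splitting $T$ into direct summands and restricting $N$, we may assume that $G$ and $K$ are separable.

Let $\Omega$ be the open set of those $z$ for which $\Vert(T-z)\xi\Vert<2r$ for some unit vector $\xi$. Let $E$ be the spectral measure of $N$, and put
\[
K_{0}=E(\Omega)K,\qquad N_{0}=N|K_{0},\qquad V=E(\Omega)\iota .
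\]
For every $z$ and every unit vector $\xi$, the normality of $N$ gives
\[
\Vert(T-z)^{\ast}\xi\Vert\leq\Vert(N-z)^{\ast}\iota\xi\Vert+\varepsilon\leq\Vert(T-z)\xi\Vert+2\varepsilon .
\]
Since $\spec(N_{0})\subset\overline{\Omega}$, Lemma \ref{swindle}(2) with $\eta=3r$ yields
\begin{equation}
d\big(T^{(\infty)},(T\oplus N_{0}^{(\infty)})^{(\infty)}\big)\leq12r. \label{absorb}
\end{equation}

Let $U$ be the bilateral shift $e_{i}\mapsto e_{i+1}$. The operator
\[
M=N\oplus\big(N_{0}\otimes1+4r(1\otimes U)\big)\quad\text{on}\quad L=K\oplus(K_{0}\otimes\ell^{2}(\mathbb{Z}))
\]
is normal, and $\Vert M\Vert\leq2$. Let $L_{+}=G\oplus(K_{0}\otimes\ell^{2}(\mathbb{Z}_{\geq0}))$. Define $R\in B(L_{+})$ and $X:L_{+}\rightarrow L$, for $h\in G$, $k\in K_{0}$ and $i\geq0$, by
\begin{align*}
Rh&=Th+4r^{2}Vh\otimes e_{0}, & R(k\otimes e_{i})&=N_{0}k\otimes e_{i}+4rk\otimes e_{i+1},\\
Xh&=\iota h+rVh\otimes e_{-1}, & X(k\otimes e_{i})&=k\otimes e_{i}.
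\end{align*}
Then $\Vert R-T\oplus N_{0}^{(\infty)}\Vert\leq4r$, and $\Vert y\Vert\leq\Vert Xy\Vert\leq(1+r^{2})\Vert y\Vert$ for all $y$. The operator $F=MX-XR$ vanishes on $L_{+}\ominus G$, and $\Vert F\Vert\leq2\varepsilon$. We will correct $X$ to an exact intertwiner.

Fix $l$ and write $z=z_{l}$. Let $P$ be the spectral projection of $N_{0}$ for the closed disk of radius $r$ about $z$. We claim that the map
\[
h\mapsto\big((T-z)h,\,4r^{2}PVh\big)
\]
is bounded below by $2r^{2}$. This is clear if $T-z$ is bounded below by $r$. Otherwise the disk lies in $\Omega$. For a unit vector $h$, either $\Vert PVh\Vert\geq1/2$, or the spectral component of $\iota h$ outside the disk has norm at least $1/2$. In the second case $\Vert(T-z)h\Vert\geq r/2-\varepsilon\geq2r^{2}$. This proves the claim. A left inverse therefore provides operators $B_{1},B_{2}$ of norm at most $1/(2r^{2})$ with
\[
B_{1}(T-z)+4r^{2}B_{2}PV=1.
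\]

Let $Q_{l}$ be the spectral projection of $M$ for $\Delta_{l}$, and let $D=(M-z)Q_{l}$, so $\Vert D\Vert\leq r^{2}$. A Neumann series gives $\Gamma:G\rightarrow Q_{l}L$ with
\[
\Gamma-D\Gamma B_{1}=Q_{l}F|G,\qquad\Vert\Gamma\Vert\leq4\varepsilon .
\]
Put
\[
C_{0}=\Gamma B_{2}P,\qquad C_{i+1}=\frac{1}{4r}\big(DC_{i}-C_{i}(N_{0}-z)\big).
\]
By induction $C_{i}=Q_{l}C_{i}P$, and hence $\Vert C_{i+1}\Vert\leq\Vert C_{i}\Vert/2$. The formulas $Y_{l}h=\Gamma B_{1}h$ and $Y_{l}(k\otimes e_{i})=C_{i}k$ thus define an operator $Y_{l}:L_{+}\rightarrow Q_{l}L$ of norm at most $6\varepsilon/r^{2}$. It satisfies
\[
Y_{l}R-MY_{l}=Y_{l}(R-z)-DY_{l}=Q_{l}F.
\]
On $G$ this is the equation for $\Gamma$, and on $K_{0}\otimes e_{i}$ it is the definition of $C_{i+1}$.

For $Y=\sum_{l}Y_{l}$ we now have $\Vert Y\Vert\leq r^{2}$ and $(X+Y)R=M(X+Y)$. The operator $A=|X+Y|$ satisfies $\Vert A-1\Vert\leq2r^{2}$. The isometry $(X+Y)A^{-1}$ intertwines $ARA^{-1}$ with $M$, so $ARA^{-1}$ is subnormal. Also
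\[
\Vert ARA^{-1}-R\Vert\leq2\Vert A-1\Vert\Vert R\Vert\Vert A^{-1}\Vert\leq16r^{2}\leq2r.
\]
Together with (\ref{absorb}), this gives $d(T^{(\infty)},(ARA^{-1})^{(\infty)})\leq18r<\delta$.
\end{proof}

We turn to the lifting theorems.

\begin{theorem}
\label{main}Suppose $\aleph_{0}<m\leq\dim H$. A separable C*-subalgebra $\A$ of $\Cm$ lifts if and only if, for every finite-dimensional operator system $E\subset\A$, there is a ucp map $\Phi:E\rightarrow B(H)$ with $\pi_{m}\circ\Phi=\mathrm{id}_{E}$. In particular, $\A$ lifts if it has the LLP, for example if it is nuclear.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency we may assume, by \cite[Thm. 4.11]{H}, that $m$ is countably cofinal. Choose finite-dimensional operator systems $E_{1}\subset E_{2}\subset\cdots$ with dense union in $\A$, and ucp lifts $\Phi_{k}:E_{k}\rightarrow B(H)$. Their ranges generate a separable C*-algebra $\B$ with $\pi_{m}(\B)=\A$. Apply Lemma \ref{layers} to $\B$. Part (1) of that lemma implies
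\[
\limsup_{n}\Vert\sigma_{n}(c)\Vert\leq\Vert\pi_{m}(c)\Vert\qquad(c\in\B).
\]

Let $F\subset\B$ be finite and let $\varepsilon>0$. Choose $k$ and elements $e_{b}\in E_{k}$ with $\Vert\pi_{m}(b)-e_{b}\Vert<\varepsilon$ for $b\in F$. Extend $\sigma_{n}\circ\Phi_{k}$ to a ucp map $\psi_{n}:\A\rightarrow B(H_{n})$. For $b\in F$,
\[
\limsup_{n}\Vert\psi_{n}(\pi_{m}(b))-\sigma_{n}(b)\Vert\leq\varepsilon+\limsup_{n}\Vert\sigma_{n}(\Phi_{k}(e_{b})-b)\Vert\leq2\varepsilon .
\]
Lemma \ref{dilate} now shows that $\A$ lifts.
\end{proof}

\begin{theorem}
\label{commuting}Suppose $\aleph_{0}<m\leq\dim H$ and $\kappa=\cf(m)$.
\begin{enumerate}
\item The C*-algebra generated by a family of at most $\kappa$ commuting normal elements of $\Cm$ lifts. Hence the family lifts to commuting normal operators with the same joint spectrum.

\item There are $\kappa^{+}$ pairwise orthogonal projections in $\Cm$ that cannot be lifted to commuting operators, normal or not.
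\end{enumerate}
\end{theorem}

\begin{proof}
(1) The algebra $\A$ in question is commutative by Fuglede's theorem. If $\kappa=\aleph_{0}$, Theorem \ref{main} applies. Suppose $\kappa>\aleph_{0}$, so that every member of $\Km$ has rank less than $m$. Choose self-adjoint operators $T_{i}$, $i<\kappa$, whose images $t_{i}$ generate $\A$. For ordinals $\beta\leq\kappa$ put
\[
\B_{\beta}=C^{\ast}(T_{i}:i<\beta),\qquad\J_{\beta}=\B_{\beta}\cap\Km,\qquad L_{\beta}=\overline{\mathrm{span}}\,\J_{\beta}H.
\]
For $\beta<\kappa$ the ideal $\J_{\beta}$ has a dense subset of cardinality less than $\kappa$, so $\dim L_{\beta}<m$. We have $L_{0}=0$, and at a limit ordinal $\beta$ the union of the earlier $\J_{\gamma}$ is dense in $\J_{\beta}$. Hence $H=\sum_{\beta\leq\kappa}^{\oplus}M_{\beta}$, where $M_{\beta}=L_{\beta+1}\ominus L_{\beta}$ for $\beta<\kappa$ and $M_{\kappa}=L_{\kappa}^{\perp}$.

The space $M_{\beta}$ reduces $\B_{\beta}$ and is annihilated by $\J_{\beta}$, so it carries a representation $\rho_{\beta}$ of $\A_{\beta}=\pi_{m}(\B_{\beta})$. The abelian von Neumann algebra $\rho_{\beta}(\A_{\beta})''$ has an extremally disconnected spectrum $Y$, and such spaces are projective among compact Hausdorff spaces \cite{G}. The map $Y\rightarrow\widehat{\A_{\beta}}$ dual to $\rho_{\beta}$ therefore factors through the surjection $\widehat{\A}\rightarrow\widehat{\A_{\beta}}$. In other words, $\rho_{\beta}$ extends to a representation of $\A$ on $M_{\beta}$. Let $\rho$ be the direct sum of these extensions. Then $\rho(t_{i})=T_{i}$ on $L_{i+1}^{\perp}$, so $\pi_{m}(\rho(t_{i}))=t_{i}$ for every $i$.

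(2) We construct sets $X_{\alpha}\subset\kappa$ of cardinality $\kappa$ and functions $c_{\alpha}:X_{\alpha}\rightarrow\{0,1\}$, for $\alpha<\kappa^{+}$, so that any two of the sets have intersection bounded in $\kappa$. Let the first $\kappa$ sets be disjoint, with $c_{\alpha}=0$. Given $\kappa\leq\beta<\kappa^{+}$, list its predecessors without repetition as $\alpha_{i}$, $i<\kappa$. Since $\kappa$ is regular, we can choose
\[
\xi_{i}\in X_{\alpha_{i}}\setminus\bigcup_{j<i}X_{\alpha_{j}}\quad\text{with}\quad\xi_{i}\geq i.
\]
These points are distinct. Put $X_{\beta}=\{\xi_{i}:i<\kappa\}$ and $c_{\beta}(\xi_{i})=1-c_{\alpha_{i}}(\xi_{i})$. The set $X_{\beta}\cap X_{\alpha_{j}}$ lies in $\{\xi_{i}:i\leq j\}$, so it is bounded.

Suppose $S\subset\kappa^{+}$ has cardinality $\kappa^{+}$ and $\gamma<\kappa$. Some $\beta\in S$ has $\kappa$ predecessors in $S$, and one of these is listed as $\alpha_{i}$ with $i\geq\gamma$. Thus
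\begin{equation}
c_{\alpha}(\xi)\neq c_{\beta}(\xi)\quad\text{for some }\alpha,\beta\in S\text{ and some }\xi\in X_{\alpha}\cap X_{\beta}\text{ with }\xi\geq\gamma. \label{luzin}
\end{equation}

If $\kappa=m$, put $k_{\xi}=1$ for all $\xi<\kappa$. Otherwise let $(k_{\xi})_{\xi<\kappa}$ be a strictly increasing family of infinite cardinals with supremum $m$. Choose orthogonal subspaces $G_{\xi}=\mathbb{C}^{2}\otimes\ell^{2}(k_{\xi})$ of $H$. Let $q_{0},q_{1}$ be the projections of $\mathbb{C}^{2}$ onto the lines through $(1,0)$ and $(1,1)$, so that $2[q_{0},q_{1}]$ is unitary. Let $P_{\alpha}$ be $q_{c_{\alpha}(\xi)}\otimes1$ on $G_{\xi}$ for $\xi\in X_{\alpha}$, and $0$ on the orthogonal complement of these spaces. For $\alpha\neq\beta$ the product $P_{\alpha}P_{\beta}$ has rank less than $m$, so the projections $\pi_{m}(P_{\alpha})$ are orthogonal.

Assume that they have commuting lifts $Q_{\alpha}$. Choose positive integers $n_{\alpha}\geq\Vert Q_{\alpha}\Vert$ and operators $F_{\alpha}$ of rank less than $m$ with
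\[
\Vert Q_{\alpha}-P_{\alpha}-F_{\alpha}\Vert<\frac{1}{8n_{\alpha}}.
\]
There is a $\gamma_{\alpha}<\kappa$ such that $\rank(F_{\alpha}|G_{\xi})<k_{\xi}$ for all $\xi\geq\gamma_{\alpha}$. This is clear if $\kappa<m$. If $\kappa=m$, it holds because $F_{\alpha}$ is nonzero on fewer than $\kappa$ of the spaces $G_{\xi}$.

The pair $(n_{\alpha},\gamma_{\alpha})$ has a constant value $(n,\gamma)$ on a set $S$ of cardinality $\kappa^{+}$. Take $\alpha,\beta,\xi$ as in (\ref{luzin}). The operators $F_{\alpha}$, $F_{\beta}$, $F_{\alpha}P_{\beta}$, $F_{\beta}P_{\alpha}$ all have rank less than $k_{\xi}$ on $G_{\xi}$, and $k_{\xi}$ is $1$ or infinite. So they kill a common unit vector $x\in G_{\xi}$. Then
\[
\Vert Q_{\alpha}Q_{\beta}x-P_{\alpha}P_{\beta}x\Vert\leq n\Vert(Q_{\beta}-P_{\beta})x\Vert+\Vert(Q_{\alpha}-P_{\alpha})P_{\beta}x\Vert<\tfrac14,
\]
and the same holds with $\alpha$ and $\beta$ exchanged. Hence $\Vert[P_{\alpha},P_{\beta}]x\Vert<1/2$. But this norm equals $1/2$, because $c_{\alpha}(\xi)\neq c_{\beta}(\xi)$.
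\end{proof}

An element of a C*-algebra is called subnormal if some faithful representation carries it to a subnormal operator.

\begin{theorem}
\label{classes}Suppose $\aleph_{0}<m\leq\dim H$. Every hyponormal element of $\Cm$ is the image of a hyponormal operator, and every subnormal element is the image of a subnormal operator.
\end{theorem}

\begin{proof}
By \cite[Thm. 4.11]{H} we may assume that $m$ is countably cofinal. After scaling, the given element $t$ has $\Vert t\Vert<1$.

Suppose $t$ is hyponormal. Choose a contraction $S$ with $\pi_{m}(S)=t$, and apply Lemma \ref{layers} to $\B=C^{\ast}(S)$. The negative part $b$ of $[S^{\ast},S]$ lies in $\J$. So $\sigma_{\infty}(S)$ is hyponormal, and
\[
[\sigma_{n}(S)^{\ast},\sigma_{n}(S)]\geq-\Vert\sigma_{n}(b)\Vert,\qquad\Vert\sigma_{n}(b)\Vert\rightarrow0.
\]
Since $\sigma_{n}\sim_{a}\sigma_{n}^{(\infty)}$ for $n\geq1$, Lemma \ref{hypo} gives hyponormal operators $T_{n}\in B(H_{n})$ with $\Vert T_{n}-\sigma_{n}(S)\Vert\rightarrow0$. Then $\sigma_{\infty}(S)\oplus\sum_{n}^{\oplus}T_{n}$ is a hyponormal lift of $t$.

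Suppose $t$ is subnormal. In a faithful representation, its minimal normal extension is a contraction. Compressing the functional calculus of that extension, as in \cite{BD}, gives a ucp map $\varphi$ on $C(\overline{\mathbb{D}})$ with $\varphi(\bar{z}^{j}z^{k})=t^{\ast j}t^{k}$. Its range lies in $C^{\ast}(t)$, and by \cite{CE} it has a ucp lift $\Phi:C(\overline{\mathbb{D}})\rightarrow B(H)$. Apply Lemma \ref{layers} to the C*-algebra $\B$ generated by the range of $\Phi$. Put $S=\Phi(z)$ and $b=\Phi(|z|^{2})-S^{\ast}S$, so that $b\in\J$. For $0\leq n\leq\infty$, a Stinespring dilation of $\sigma_{n}\circ\Phi$ provides a normal contraction $N_{n}$ and an isometry $\iota_{n}$ with
\[
\Vert N_{n}\iota_{n}-\iota_{n}\sigma_{n}(S)\Vert^{2}=\Vert\sigma_{n}(b)\Vert .
\]
So $\sigma_{\infty}(S)$ is subnormal. As before, Lemma \ref{sub} and Lemma \ref{layers}(2) give subnormal operators $T_{n}$ with $\Vert T_{n}-\sigma_{n}(S)\Vert\rightarrow0$, and $\sigma_{\infty}(S)\oplus\sum_{n}^{\oplus}T_{n}$ is the required lift.
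\end{proof}

The last theorem shows that, for countably cofinal $m$, the class of separable algebras that always lift depends on neither $m$ nor $H$. Its final assertion is modeled on results about $\mathrm{Ext}$ in \cite{K} and \cite{ES}. We write $\bigoplus B(G_{n})$ for the ideal of null sequences in $\prod B(G_{n})$.

\begin{theorem}
\label{copies}Suppose $\aleph_{0}<m\leq\dim H$ is countably cofinal. For a separable C*-algebra $\A$ the following are equivalent.
\begin{enumerate}
\item Every C*-subalgebra of $\Cm$ isomorphic to $\A$ lifts.

\item For all nonzero separable Hilbert spaces $G_{1},G_{2},\ldots$, every $\ast$-homomorphism $\theta:\A\rightarrow\prod B(G_{n})/\bigoplus B(G_{n})$ has a ucp lift.
\end{enumerate}
If $\A$ is an inductive limit of a sequence of separable C*-algebras with the LLP, these conditions hold if and only if $\A$ has the LLP.
\end{theorem}

\begin{proof}
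Assume (1), and let $\theta$ be given. For $a\in\A$ choose a bounded sequence $(x_{n}(a))$ representing $\theta(a)$. Let $\tau$ be a faithful representation of $\A$ on a separable space. The operators
\[
\Lambda(a)=\tau(a)^{(\dim H)}\oplus\sum\nolimits_{n\geq1}^{\oplus}x_{n}(a)^{(m_{n})}
\]
act on a space that we identify with $H$, and $\pi_{m}\circ\Lambda$ is an injective $\ast$-homomorphism. By (1) there is a representation $\rho$ with $\rho(a)-\Lambda(a)\in\Km$ for all $a$.

Let $(a_{i})$ be dense in $\A$. Choose a countable set $\mathcal{F}$ of operators of rank less than $m$ whose closure contains every $\rho(a_{i})-\Lambda(a_{i})$. The members of $\mathcal{F}$ of rank at most $m_{n-1}$ vanish simultaneously on all but at most $m_{n-1}$ of the $m_{n}$ copies of $G_{n}$. Let $V_{n}:G_{n}\rightarrow H$ be the inclusion of a copy on which they vanish. Each $F\in\mathcal{F}$ has $FV_{n}=0$ for large $n$, so
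\[
\Vert V_{n}^{\ast}\rho(a_{i})V_{n}-x_{n}(a_{i})\Vert\rightarrow0\quad\text{for every }i.
\]
Thus $a\mapsto(V_{n}^{\ast}\rho(a)V_{n})$ is a ucp lift of $\theta$.

Assume (2), and suppose $\A\subset\Cm$ does not lift. Apply Lemma \ref{layers} to a separable $\B$ with $\pi_{m}(\B)=\A$. By Lemma \ref{dilate}, there are a finite set $F\subset\B$, an $\eta>0$ and indices $n_{1}<n_{2}<\cdots$ at which the infimum in that lemma exceeds $\eta$. Direct sums of ucp maps are ucp. So $\sigma_{n_{l}}$ has a subrepresentation $\sigma_{l}'$ on a separable space $G_{l}$ such that
\[
\max_{b\in F}\Vert\psi(\pi_{m}(b))-\sigma_{l}'(b)\Vert>\eta\quad\text{for every ucp map }\psi:\A\rightarrow B(G_{l}).
\]
By Lemma \ref{layers}(1), sending $\pi_{m}(b)$ to the class of $(\sigma_{l}'(b))$ defines a $\ast$-homomorphism on $\A$. It has no ucp lift, which contradicts (2).

The LLP implies (1) by Theorem \ref{main}. Conversely, suppose (2) holds and $\A=\varinjlim\A_{n}$, where $\A_{n}\subset B(G_{n})$ has the LLP and $G_{n}$ is separable. There is a $\ast$-homomorphism $\theta$ that sends the image in $\A$ of each $x\in\A_{k}$ to the class of the sequence of its images in the $\A_{n}$, $n\geq k$. Let $(\psi_{n})$ be a ucp lift of $\theta$. If $z\in\A_{k}\odot B(\ell^{2})$ has images $z_{n}\in\A_{n}\odot B(\ell^{2})$ and $z_{\infty}\in\A\odot B(\ell^{2})$, then, as $n\rightarrow\infty$,
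\[
\Vert z_{\infty}\Vert_{\max}\leq\Vert z_{n}\Vert_{\max}=\Vert z_{n}\Vert_{\min}=\Vert(\psi_{n}\otimes\mathrm{id})(z_{\infty})\Vert_{\min}+o(1)\leq\Vert z_{\infty}\Vert_{\min}+o(1).
\]
Such elements $z_{\infty}$ are dense for the maximal norm, so $\A$ has the LLP by Kirchberg's criterion.
\end{proof}

\begin{corollary}
\label{counter}If $\aleph_{0}<m\leq\dim H$ is countably cofinal, there is a subnormal $t\in\Cm$ such that $C^{\ast}(t)$ does not lift.
\end{corollary}

\begin{proof}
The algebra $C_{r}^{\ast}(\mathbb{F}_{2})$ embeds in $\prod M_{n}/\bigoplus M_{n}$ \cite{HT}. A ucp lift of this embedding would make it quasidiagonal, which it is not \cite{Ros}. By Theorem \ref{copies}, some copy $\mathcal{D}\subset\Cm$ of $C_{r}^{\ast}(\mathbb{F}_{2})$ does not lift. Choose self-adjoint contractions $h_{1},\ldots,h_{4}\in B(H)$ whose images generate $\mathcal{D}$. Put
\[
\mu_{j}=\frac15+\frac{h_{j}}{40}\quad(j\leq4),\qquad\mu_{5}=1-\sum_{j=1}^{4}\mu_{j},\qquad A_{k}=\sum_{j=1}^{5}j^{k}\mu_{j}\quad(k\geq0).
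\]
These operators are positive and invertible, and $A_{0}=1$. On $H\otimes\ell^{2}(\mathbb{Z}_{\geq0})$, which is isomorphic to $H$, define
\[
T(h\otimes e_{k})=A_{k+1}^{1/2}A_{k}^{-1/2}h\otimes e_{k+1}.
\]
The isometry $h\otimes e_{k}\mapsto(j^{k/2}\mu_{j}^{1/2}A_{k}^{-1/2}h\otimes e_{k})_{j=1}^{5}$ intertwines $T$ with $\sum_{j}^{\oplus}\sqrt{j}\,(1\otimes U)$, where $U$ is the bilateral shift. So $T$ is bounded, bounded below and subnormal. Subnormality passes to $\ast$-homomorphic images \cite{BD}, so $t=\pi_{m}(T)$ is subnormal.

The projection $P=1-T(T^{\ast}T)^{-1}T^{\ast}$ onto $H\otimes e_{0}$ lies in $C^{\ast}(T)$, and $PT^{\ast k}T^{k}P=A_{k}\oplus0$. Each $\mu_{j}$ is a linear combination of $A_{0},\ldots,A_{4}$, so $C^{\ast}(t)$ contains $x\oplus0$ for every $x\in\mathcal{D}$. If $\rho$ lifted $C^{\ast}(t)$, then $\Phi(x)=P\rho(x\oplus0)|(H\otimes e_{0})$ would be a completely positive contractive lift of $\mathcal{D}$. Adding $\omega(\cdot)(1-\Phi(1))$, for a state $\omega$, would make it unital. Then $\mathcal{D}$ would lift by Theorem \ref{main}, a contradiction.
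\end{proof}

\begin{remark}
The cone over a separable C*-algebra $\mathcal{D}$ is an inductive limit of projective C*-algebras \cite{LS}. These have the LLP, and the cone has the LLP exactly when $\mathcal{D}$ does (see \cite{ES}). For countably cofinal $m$, Theorem \ref{copies} therefore shows that $\mathcal{D}$ has the LLP if and only if every copy in $\Cm$ of its unitized cone lifts.

The theorem also covers $C^{\ast}(\mathbb{F}_{2}\times\mathbb{F}_{2})$, which is an inductive limit of algebras with the LLP \cite{ES} and fails the LLP by the recent preprints \cite{I} and \cite{Roy}. So there are unitaries $u_{1},u_{2},v_{1},v_{2}\in\Cm$ with $u_{i}v_{j}=v_{j}u_{i}$ that have no unitary lifts satisfying the same relations.
\end{remark}

\begin{remark}
We have not been able to decide whether the conditions of Theorem \ref{copies} imply the LLP without the inductive limit hypothesis. A positive answer would show that every separable weakly semiprojective C*-algebra has the LLP, since such an algebra satisfies (2).
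\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} C. A. Akemann and J. E. Doner, \emph{A nonseparable C*-algebra with only separable abelian C*-subalgebras}, Bull. London Math. Soc. 11 (1979), 279--284.

\bibitem{A} W. Arveson, \emph{A note on essentially normal operators}, Proc. Roy. Irish Acad. Sect. A 74 (1974), 143--146.

\bibitem{BK} T. Bice and P. Koszmider, \emph{A note on the Akemann--Doner and Farah--Wofsey constructions}, Proc. Amer. Math. Soc. 145 (2017), 681--687.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{BD} J. W. Bunce and J. A. Deddens, \emph{On the normal spectrum of a subnormal operator}, Proc. Amer. Math. Soc. 63 (1977), 107--110.

\bibitem{CE} M.-D. Choi and E. G. Effros, \emph{The completely positive lifting problem for C*-algebras}, Ann. of Math. 104 (1976), 585--609.

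\bibitem{ES} D. Enders and T. Shulman, \emph{On the (local) lifting property}, arXiv:2403.12224.

\bibitem{FaW} I. Farah and E. Wofsey, \emph{Set theory and operator algebras}, in Appalachian Set Theory 2006--2012, London Math. Soc. Lecture Note Ser. 406, Cambridge Univ. Press, 2013.

\bibitem{FW} F. Fournier-Facio and R. Willett, \emph{The local lifting property, property FD, and stability of approximate representations}, arXiv:2603.18456.

\bibitem{G} A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. 2 (1958), 482--489.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C_{\mathrm{red}}^{\ast}(F_{2}))$ is not a group}, Ann. of Math. 162 (2005), 711--775.

\bibitem{H} D. Hadwin, \emph{Nonseparable approximate equivalence}, Trans. Amer. Math. Soc. 266 (1981), 203--231.

\bibitem{I} A. Ioana, \emph{Failure of the local lifting property for $C^{\ast}(\mathbb{F}_{2}\times\mathbb{F}_{2})$}, arXiv:2611.36797.

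\bibitem{KS} I. Kachkovskiy and Y. Safarov, \emph{Distance to normal elements in C*-algebras of real rank zero}, J. Amer. Math. Soc. 29 (2016), 61--80.

\bibitem{K} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group C*-algebras}, Invent. Math. 112 (1993), 449--489.

\bibitem{L1} H. Lin, \emph{Almost commuting self-adjoint operators and measurements}, arXiv:2401.04018.

\bibitem{L2} H. Lin, \emph{Almost representations}, arXiv:2502.17802.

\bibitem{LS} T. A. Loring and T. Shulman, \emph{Noncommutative semialgebraic sets and associated lifting problems}, Trans. Amer. Math. Soc. 364 (2012), 721--744.

\bibitem{Ros} J. Rosenberg, appendix to D. Hadwin, \emph{Strongly quasidiagonal C*-algebras}, J. Operator Theory 18 (1987), 3--18.

\bibitem{Roy} J. Roydor, \emph{$C^{\ast}(\mathbb{F}_{2}\times\mathbb{F}_{2})$ fails the local lifting property}, arXiv:2611.31147.

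\bibitem{ZHC} Y. Zhang, D. Hadwin and Y. Chen, \emph{Lifting normal elements in nonseparable Calkin algebras}, arXiv:1403.6228.

\end{thebibliography}

\end{document}
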